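\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\theoremstyle{remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{claim}[lemma]{Claim}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\EG}{\mathfrak{E}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{A Short Proof of Nil-Rigidity for Expansive Group Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We consider expansive actions of a discrete group on a compact metric space with a fixed point $0$, assuming the $0$-gluing property and density of homoclinic points.
Salo and T\"orm\"a proved, for a class of groups containing the residually finite solvable ones, that an endomorphism whose orbits all converge to $0$ maps the whole space to $0$ in finitely many steps.
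We give a short, self-contained proof of their theorem.
Instead of constructing tiered dynamical systems, we fix one homoclinic point and show that the orbits of its glued copies stay near smaller and smaller subgroups.
The argument applies to every locally residually finite elementary amenable group, which is a strictly larger class.
\end{abstract}

\section{Introduction}

\subsection{Nilpotency and Nil-rigidity}

Let a group $G$ act on a compact metric space $X$ and fix a point $0 \in X$.
An endomorphism $f$ of this system is \emph{asymptotically nilpotent} if $f^n(x) \longrightarrow 0$ for every $x \in X$, and \emph{nilpotent} if $f^n(X) = \{0\}$ for some $n$.
An expansive system on which the first property implies the second is called \emph{nil-rigid}.
The motivating case is a cellular automaton on a full shift $\Sigma^G$.
There one asks whether all cells must become zero by a common deadline, given that each cell of each configuration eventually stays zero.

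Guillon and Richard gave a positive answer on $\Z$ \cite{GuRi08} and extended it to transitive subshifts of finite type \cite{GuRi10}.
Salo settled the case of $\Z^d$ \cite{Sa12}, and later that of regular trees with their full automorphism groups \cite{Sa26}.
See \cite{Th22} for an exposition of the abelian case.
The most general result on groups that we know is the main theorem of Salo and T\"orm\"a \cite{SaTo21}, which treats expansive actions of many nonabelian groups.
We are not aware of a proof of it other than the original one.

\subsection{Results}

The purpose of this article is to give a simpler proof of that theorem.
The dynamical terms in its statement are defined in Section~\ref{sec:Prelim}.

\medskip
\noindent
\textsc{Theorem} (Salo and T\"orm\"a).
\textit{
Suppose that each finitely generated subgroup of the group $G$ is residually finite and admits a finite subnormal series with locally virtually abelian factors.
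If a pointed dynamical system $(G, X, 0)$ is expansive and $0$-gluing, and its homoclinic points are dense, then all of its asymptotically nilpotent endomorphisms are nilpotent.
}
\medskip

Let $\EG$ be the smallest class of groups that contains $\Z$ and all finite groups, and is closed under extensions and directed unions.
By \cite{Ch80} these are exactly the elementary amenable groups, but we only use the definition.
The class contains all finitely generated virtually abelian groups, hence all locally virtually abelian groups, and hence every group $G$ of the above theorem.
That theorem is therefore a special case of the following one, which we prove as Theorem~\ref{thm:Main}.

\medskip
\noindent
\textsc{Theorem.}
\textit{
The same conclusion holds for every group $G \in \EG$ whose finitely generated subgroups are residually finite.
}
\medskip

Example~\ref{ex:Larger} shows that this covers new groups.
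The article \cite{SaTo21} also contains auxiliary statements about tiered systems, and separate theorems under weaker gluing assumptions on $\Z$ and $\Z^2$.
We neither use nor reprove those.

\subsection{Outline of Methods}

A point is \emph{mortal} if some power of $f$ sends it to $0$.
As in the earlier proofs, the main task is to show that homoclinic points are mortal.
In \cite{SaTo21} this is done by an induction in which the whole system is replaced by systems of periodic points and of points supported near a subgroup.
These need not inherit the hypotheses of the theorem.
Tiered systems are introduced to repair this, and weakened hypotheses are verified for three constructions on them.
Cyclic groups, treated there through a structure theorem for sparse two-dimensional subshifts, and abelian groups each have an argument of their own.

Here the system never changes.
We fix a homoclinic point $u$, and call a subgroup $H$ \emph{confining} if the orbits of all points made of copies of $u$ placed on $H$ stay within a bounded distance of $H$.
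It is easy to find one confining subgroup, and to pass to a finite-index or a finitely generated one.
The only substantial step, Proposition~\ref{prop:Cyclic}, passes from $H$ to the kernel of a homomorphism $H \to \Z$.
For $G \in \EG$ these moves lead to the trivial subgroup, and then $u$ is mortal.
No density hypothesis has to be carried along, since we apply Baire's theorem to the closure of a set of mortal points, where density is automatic.

Several ingredients come from earlier work.
Cutting out a mortal point between two blocking words is the idea of \cite{GuRi08}, and the use of Baire's theorem in this problem goes back to \cite{GuRi10}.
Our Lemma~\ref{lem:Stability} is a version of \cite[Lemma~3]{Sa26} relative to a subgroup, and it takes the place of the nested gluing constructions of \cite{SaTo21}.
Bounding the spread of a point by making it periodic is due to \cite{Sa12}.
Doing so along normal subgroups by residual finiteness, descending a subnormal series, and localizing to finitely generated subgroups all appear in \cite{SaTo21}, as do forms of the two lemmas of Section~\ref{sec:Prelim}.
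What is new is the induction on confining subgroups and the direct proof of its cyclic step.
The only outside result used in the proof is Baire's theorem.

\section{Preliminaries}
\label{sec:Prelim}

We write $\N = \{0, 1, 2, \ldots\}$.
For a subgroup $K \leq G$, a subset of $G$ is \emph{$K$-bounded} if it is contained in $K F$ for some finite $F \subseteq G$.

\subsection{Expansive Systems}

A \emph{pointed dynamical system} $(G, X, 0)$ is an action of a discrete group $G$ by homeomorphisms of a compact metric space $(X, d)$, all of which fix $0 \in X$.
An \emph{endomorphism} is a continuous map $f : X \to X$ that fixes $0$ and commutes with the action.
We write $x_g = g^{-1} \cdot x$, which can be thought of as the point $x$ seen from the position $g$.
Thus
\[
  (x_g)_h = x_{g h}, \qquad (h \cdot x)_g = x_{h^{-1} g}, \qquad f(x)_g = f(x_g).
\]
Families of points are indexed by superscripts.
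A point $x$ is \emph{homoclinic} if for each $\epsilon > 0$ we have $d(x_g, 0) < \epsilon$ for all but finitely many $g$.
The system is \emph{expansive} if there is $\Delta > 0$ such that $d(x_g, y_g) \leq \Delta$ for all $g \in G$ implies $x = y$.

From now on $(G, X, 0)$ is expansive, the metric is scaled so that $\Delta = 2$, and $f$ is an asymptotically nilpotent endomorphism.
Two points $x$ and $y$ \emph{agree on $A \subseteq G$} if $d(x_g, y_g) \leq 1$ for all $g \in A$.
A point \emph{vanishes on $A$} if it agrees with $0$ on $A$; this is a closed condition.
The \emph{support} of $x$ is $\supp(x) = \{ g \in G \mid d(x_g, 0) > 1 \}$.
It is finite if $x$ is homoclinic, it is empty only if $x = 0$, and $\supp(h \cdot x) = h \supp(x)$.

\begin{lemma}
\label{lem:Window}
For each $\epsilon > 0$ there is a finite $D \subseteq G$ such that $d(x, y) < \epsilon$ whenever $d(x_g, y_g) \leq 2$ for all $g \in D$.
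\end{lemma}

\begin{proof}
The open sets $\{ (x, y) \mid d(x_g, y_g) > 2 \}$ for $g \in G$ cover the compact set $\{ (x, y) \mid d(x, y) \geq \epsilon \}$.
Take a finite subcover.
\end{proof}

\subsection{Gluing}

\begin{definition}
\label{def:Gluing}
The system is \emph{$0$-gluing} if for each $\epsilon > 0$ there are $\delta > 0$ and a finite $E_0 \subseteq G$ with the following property.
Let $(A_i)_{i \in I}$ be a partition of $G$, and let $x^i \in X$ satisfy $d(x^i_g, 0) < \delta$ whenever $g \in A_i$ and $g E_0 \not\subseteq A_i$.
Then some $z \in X$ satisfies $d(z_g, x^i_g) < \epsilon$ for all $i \in I$ and $g \in A_i$.
\end{definition}

This is the definition of \cite{SaTo21}, with all subsets of $G$ inverted to match the notation $x_g$.
We assume from now on that the system is $0$-gluing.

Given a finite symmetric set $E \subseteq G$ containing $1_G$, the \emph{border} $\partial A$ of $A \subseteq G$ is the set of those $g$ for which $g E$ meets both $A$ and $G \setminus A$.
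Note that $\partial A = \partial (G \setminus A) \subseteq A E$, and that $x$ vanishes on $\partial A$ if $\supp(x) E \subseteq A$.

\begin{lemma}
\label{lem:Gluing}
The set $E$ can be chosen so that the following hold.
\begin{enumerate}
\item[(a)] We have $\supp(f(x)) \subseteq \supp(x) E$ for all $x \in X$.
\item[(b)] Let $(A_i)_{i \in I}$ be a partition of $G$, and let $x^i$ vanish on $\partial A_i$ for each $i$.
Then a unique point $z$, called the \emph{gluing} of $(A_i, x^i)_{i \in I}$, agrees with $x^i$ on $A_i$ for each $i$.
It satisfies $\supp(z) \subseteq \bigcup_i \supp(x^i) E$.
\item[(c)] If moreover $f^n(x^i)$ vanishes on $\partial A_i$ for all $i$ and all $n \leq N$, then $f^N(z)$ is the gluing of $(A_i, f^N(x^i))_{i \in I}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $0 < \epsilon \leq 1$ so that $d(x, y) < \epsilon$ implies $d(f(x), f(y)) \leq 1$.
Take $\delta \leq \epsilon$ and $E_0 \ni 1_G$ from Definition~\ref{def:Gluing}, and take $D \ni 1_G$ from Lemma~\ref{lem:Window} applied to $\delta$.
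Then
\begin{equation}
\label{eq:Small}
  d(x_h, 0) \leq 2 \text{ for all } h \in g D \quad \Longrightarrow \quad d(x_g, 0) < \delta.
\end{equation}
Let $E$ be a finite symmetric set containing $D^{-1} E_0$, and hence $D$.

(a) If $g \notin \supp(x) E$, then $x$ vanishes on $g D$.
Thus $d(x_g, 0) < \epsilon$ by \eqref{eq:Small}, and $d(f(x)_g, 0) \leq 1$.

(b) Suppose that $g \in A_i$ and $g E_0 \not\subseteq A_i$.
For $h \in g D$ we have $h E \supseteq g E_0$, so $g D \subseteq \partial A_i$, and \eqref{eq:Small} gives $d(x^i_g, 0) < \delta$.
Hence there is a point $z$ with
\begin{equation}
\label{eq:Close}
  d(z_g, x^i_g) < \epsilon \quad \text{for all } i \in I \text{ and } g \in A_i.
\end{equation}
Two points that agree with every $x^i$ on $A_i$ are within distance $2$ at all positions, so they are equal.
If $g \notin \bigcup_i \supp(x^i) E$, then every $x^i$ vanishes on $g D$, so $d(z_h, 0) \leq 2$ for $h \in g D$, and $g \notin \supp(z)$ by \eqref{eq:Small}.

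(c) By \eqref{eq:Close} and the choice of $\epsilon$, the point $f(z)$ agrees with $f(x^i)$ on $A_i$.
The claim follows from uniqueness by induction on $N$.
\end{proof}

We fix such a set $E$ for the rest of the article.

\section{Mortal Points}
\label{sec:Mortal}

Asymptotic nilpotency enters through two observations.
First, if $x$ is fixed by a subgroup $P$, then the supports of the points $f^n(x)$ are unions of cosets $P g$.
Since $f^n(x)$ eventually vanishes on any given finite set, we obtain:
\begin{equation}
\label{eq:Trap}
  \begin{gathered}
  \text{if $x$ is fixed by $P$ and $B \subseteq G$ is $P$-bounded,} \\
  \text{then $f^n(x)$ vanishes on $B$ for all large $n$.}
  \end{gathered}
\end{equation}
The second observation provides the analogue of a blocking word.

\begin{lemma}
\label{lem:Baire}
Let $Y$ be a nonempty compact metrizable space, let $\phi : Y \to X$ be continuous, and let $F \subseteq G$ be finite.
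There are $N \in \N$ and a nonempty open $U \subseteq Y$ such that $f^n(\phi(y))$ vanishes on $F$ for all $y \in U$ and $n \geq N$.
\end{lemma}

\begin{proof}
The sets $\{ y \in Y \mid f^n(\phi(y)) \text{ vanishes on } F \text{ for all } n \geq N \}$ for $N \in \N$ are closed and cover $Y$.
By Baire's theorem, one of them has an interior point.
\end{proof}

For $K \leq G$, let $M_K$ be the set of mortal points with $K$-bounded support.
We show that such a point cannot reach a given position unless it starts close to it modulo $K$.

\begin{lemma}
\label{lem:Stability}
For each $K \leq G$ and each finite $F \subseteq G$ there is a $K$-bounded set $B$ such that if $y \in M_K$ vanishes on $B$, then $f^n(y)$ vanishes on $F$ for all $n \in \N$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:Baire} to the inclusion of the closure of $M_K$ in $X$, obtaining $N$ and $U$.
Pick $x \in U \cap M_K$, and increase $N$ so that $f^N(x) = 0$.
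By Lemma~\ref{lem:Window} there is a finite $D \supseteq F$ such that every point of $M_K$ that agrees with $x$ on $D$ lies in $U$.
Define the $K$-bounded sets
\[
  A = (D \cup \supp(x)) E^{N+1}, \qquad B = A E^{N+1}.
\]
Let $y \in M_K$ vanish on $B$.
For $n \leq N$, Lemma~\ref{lem:Gluing}(a) shows that $f^n(x)$ vanishes on $\partial A$, and that $f^n(y)$ vanishes on $A E \supseteq F \cup \partial A$.
In particular, the claim holds for $n \leq N$.

Let $z$ be the gluing of $x$ on $A$ and $y$ on $G \setminus A$.
Then $f^N(z)$ is the gluing of $0$ on $A$ and $f^N(y)$ on $G \setminus A$.
Since $f^N(y)$ vanishes on $A$, uniqueness gives $f^N(z) = f^N(y)$.
Thus $z$ is mortal.
It has $K$-bounded support and agrees with $x$ on $D$, so $z \in U$.
Hence $f^n(y) = f^n(z)$ vanishes on $F$ for $n \geq N$ as well.
\end{proof}

\section{Confining Subgroups}
\label{sec:Confining}

We now assume that the finitely generated subgroups of $G$ are residually finite, and fix a homoclinic point $u \in X$.
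The set $C = \supp(u) E$ is finite.
Let $G_0 = \langle C \cup E \rangle$, and choose a finite-index subgroup $\Gamma \leq G_0$ that contains no nontrivial element of $C C^{-1}$.
Then the sets $g C$ for $g \in \Gamma$ are pairwise disjoint.

For $S \subseteq \Gamma$, let $u^S$ be the gluing of $g \cdot u$ on $g C$ for each $g \in S$, and $0$ on $G \setminus S C$.
It vanishes outside $S C$, and gluings are unique, so
\[
  \supp(u^S) \subseteq S C, \qquad u^{\{1_G\}} = u, \qquad u^{g S} = g \cdot u^S \quad (g \in \Gamma).
\]
The map $S \mapsto u^S$ is continuous for the product topology on the subsets of $\Gamma$.
Indeed, if $S$ and $S'$ have the same intersection with $D C^{-1}$, then $d(u^S_g, u^{S'}_g) \leq 2$ for all $g \in D$, and Lemma~\ref{lem:Window} applies.

\begin{definition}
A subgroup $H \leq \Gamma$ is \emph{confining} if there is a finite $F \subseteq G$ such that $\supp(f^n(u^S)) \subseteq H F$ for all $S \subseteq H$ and $n \in \N$.
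\end{definition}

\begin{lemma}
\label{lem:Easy}
The group $\Gamma$ is confining.
If $H$ is confining, then so are all its finite-index subgroups, and so is some finitely generated subgroup of $H$.
\end{lemma}

\begin{proof}
We have $\supp(f^n(u^S)) \subseteq S C E^n \subseteq G_0$, and $G_0$ is $\Gamma$-bounded, which proves the first claim.
If $H' \leq H$ has finite index, then every $H$-bounded set is $H'$-bounded, which proves the second.

For the third, let $F \supseteq C$ witness that $H$ is confining, and let $L \leq H$ be generated by the finite set $H \cap F E F^{-1}$.
For $S \subseteq L$, we show by induction on $n$ that $\supp(f^n(u^S)) \subseteq L F$.
This is clear for $n = 0$.
If it holds for $n$, then an element of $\supp(f^{n+1}(u^S))$ lies in both $L F E$ and $H F$, so it can be written as $l a e = h b$ with $l \in L$, $h \in H$, $a, b \in F$ and $e \in E$.
Then $l^{-1} h = a e b^{-1} \in H \cap F E F^{-1}$, so $h \in L$.
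\end{proof}

\section{Periodic Points and Cyclic Quotients}
\label{sec:Cyclic}

\begin{proposition}
\label{prop:Cyclic}
If $H$ is confining and $\pi : H \to \Z$ is a surjective homomorphism, then $K = \ker(\pi)$ is confining.
\end{proposition}

We think of $\pi$ as a height.
Mortal points move only a bounded distance in height (Claim~\ref{cl:Spread}), periodic arrangements of copies of $u$ on $K$ are mortal (Claim~\ref{cl:Mortal}), and every arrangement on $K$ is a limit of periodic ones.

\begin{proof}
Choose a finite $F \subseteq G$ such that
\begin{equation}
\label{eq:Confined}
  \supp(f^n(u^T)) E \subseteq H F \quad \text{for all } T \subseteq H \text{ and } n \in \N.
\end{equation}
Using representatives for the cosets $H g$, extend $\pi$ to a \emph{height function} $\pi : G \to \Z$ with $\pi(h g) = \pi(h) + \pi(g)$ for all $h \in H$ and $g \in G$.
It is bounded on every $K$-bounded set.
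Conversely, each \emph{slab}
\[
  Z_m = \{ g \in H F \mid |\pi(g)| \leq m \}
\]
is $K$-bounded.
Pick $t \in H$ with $\pi(t) = 1$.
Since $F$ and $E$ are finite, there is $r \in \N$ with $|\pi(g e) - \pi(g)| \leq r$ for all $g \in H F$ and $e \in E$.

\begin{claim}
\label{cl:Spread}
There is $R \in \N$ such that for all $y \in M_K$, $n \in \N$ and $g \in H F \cap \supp(f^n(y))$, some $g' \in \supp(y)$ satisfies $|\pi(g) - \pi(g')| \leq R$.
\end{claim}

\begin{proof}
Let $B$ be given for $K$ and $F$ by Lemma~\ref{lem:Stability}, and let $R$ bound $|\pi(a) - \pi(b)|$ for $a \in F$ and $b \in B$.
Write $g = h a$ with $h \in H$ and $a \in F$.
As $h$ normalizes $K$, we have $h^{-1} \cdot y \in M_K$.
Since $a \in \supp(f^n(h^{-1} \cdot y))$, the support of $h^{-1} \cdot y$ contains some $b \in B$.
Take $g' = h b$.
\end{proof}

Call a set $S \subseteq K$ \emph{periodic} if $P S = S$ for some finite-index subgroup $P \leq K$ that is normal in $H$.

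\begin{claim}
\label{cl:Mortal}
If $S \subseteq K$ is periodic, then $u^S$ is mortal.
\end{claim}

\begin{proof}
Fix $P$ as above, and let $Y$ be the compact space of all $T \subseteq H$ with $P T = T$.
It is invariant under left translation by $H$, since $P$ is normal.
For $T \in Y$ the point $u^T$ is fixed by $P$, and every slab is $P$-bounded.

We first find a wall.
Apply Lemma~\ref{lem:Baire} to the map $T \mapsto u^T$ on $Y$ and a finite set $F'$ with $Z_r \subseteq P F'$.
We obtain $N \in \N$ and a nonempty open $U \subseteq Y$ such that $f^n(u^T)$ vanishes on $Z_r$ for all $T \in U$ and $n \geq N$.
As $U$ contains a nonempty cylinder set of $Y$, there are $\ell \in \N$ and $W \in Y$, with all heights of $W$ in $[-\ell, \ell]$, such that $U$ contains every $T \in Y$ with $\{ h \in T \mid |\pi(h)| \leq \ell \} = W$.

Next, we place a wall on each side of $S$.
For $m > \ell$, let
\[
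  T_m = t^{-m} W \cup S \cup t^m W \in Y.
\]
Both $t^m T_m$ and $t^{-m} T_m$ lie in $U$.
So for $n \geq N$, the point $f^n(u^{T_m})$ vanishes at all elements of $H F$ whose height is within $r$ of $m$ or $-m$.
If $g$ is in its support, then $g E \subseteq H F$ by \eqref{eq:Confined}, and by the choice of $r$, the set $g E$ is contained in $Z_m$ or disjoint from it.
In other words, $f^n(u^{T_m})$ vanishes on $\partial Z_m$ for all $n \geq N$.

We can therefore cut along the walls.
Let $y^m$ be the gluing of $f^N(u^{T_m})$ on $Z_m$ and $0$ on $G \setminus Z_m$.
By Lemma~\ref{lem:Gluing}(c), for every $n$ the point $f^n(y^m)$ is the gluing of $f^{N+n}(u^{T_m})$ on $Z_m$ and $0$ on $G \setminus Z_m$.
For large $n$ the point $f^{N+n}(u^{T_m})$ vanishes on $Z_m$ by \eqref{eq:Trap}, and then this gluing is $0$.
Thus $y^m \in M_K$.
Moreover, $\supp(y^m) \subseteq T_m C E^{N+1}$, so there is a constant $c$, independent of $m$, such that all heights in $\supp(y^m)$ are within $c$ of $\{-m, 0, m\}$.

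Finally, let $m \longrightarrow \infty$.
For each $g \in G$ and all large $m$ we have $d(y^m_g, f^N(u^{T_m})_g) \leq 2$: either $g \in H F$, so that eventually $g \in Z_m$, or both points vanish at $g$.
Since $T_m \longrightarrow S$, Lemma~\ref{lem:Window} gives $y^m \longrightarrow f^N(u^S)$.
Let $g \in H F \setminus Z_{c + R}$ and $n \in \N$.
By Claim~\ref{cl:Spread}, $f^n(y^m)$ vanishes at $g$ once $m > |\pi(g)| + c + R$, and hence so does the limit $f^{N+n}(u^S)$.
Together with \eqref{eq:Confined}, this shows that $\supp(f^{N+n}(u^S)) \subseteq Z_{c + R}$ for all $n$.
By \eqref{eq:Trap}, this support is eventually empty.
\end{proof}

Let $q \in \N$ bound $|\pi|$ on $C$.
If $S \subseteq K$ is periodic, then $\supp(u^S) \subseteq K C$ and $u^S \in M_K$ by Claim~\ref{cl:Mortal}.
Claim~\ref{cl:Spread} and \eqref{eq:Confined} now give
\begin{equation}
\label{eq:Slab}
  \supp(f^n(u^S)) \subseteq Z_{q + R} \quad \text{for all } n \in \N,
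\end{equation}
where the slab does not depend on $S$.
Condition \eqref{eq:Slab} is closed in $S$, so it remains to show that periodic sets are dense among the subsets of $K$.
Let $S \subseteq K$, and let $D \subseteq K$ be finite.
The group $H \leq G_0$ is residually finite, so it has a finite-index normal subgroup $H'$ containing no nontrivial element of $D D^{-1}$.
For $P = H' \cap K$, the set $P (S \cap D)$ is periodic and has the same intersection with $D$ as $S$.
Thus \eqref{eq:Slab} holds for all $S \subseteq K$, and $K$ is confining.
\end{proof}

\section{The Class of Nil-Rigid Groups}
\label{sec:Class}

\begin{lemma}
\label{lem:Descent}
If $H$ is confining, $Q \in \EG$ and $\psi : H \to Q$ is a homomorphism, then $\ker(\psi)$ contains a confining subgroup.
\end{lemma}

\begin{proof}
Call a group $Q$ \emph{good} if the statement holds for all $H$ and $\psi$.
Finite groups are good by Lemma~\ref{lem:Easy}.
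The group $\Z$ is good by Proposition~\ref{prop:Cyclic}, since its nontrivial subgroups are infinite cyclic.

Suppose that $Q' \trianglelefteq Q$ and that $Q/Q'$ and $Q'$ are good.
Then $H$ has a confining subgroup that $\psi$ maps into $Q'$, and this in turn has a confining subgroup on which $\psi$ is trivial.
So $Q$ is good.

Suppose that $Q$ is a directed union of good groups.
By Lemma~\ref{lem:Easy}, $H$ has a finitely generated confining subgroup, and $\psi$ maps it into one of these groups.
So $Q$ is good.
Hence every group in $\EG$ is good.
\end{proof}

\begin{theorem}
\label{thm:Main}
Let $G \in \EG$ be a group whose finitely generated subgroups are residually finite.
Let $(G, X, 0)$ be expansive and $0$-gluing, and suppose that its homoclinic points are dense.
Then each asymptotically nilpotent endomorphism $f$ of $(G, X, 0)$ is nilpotent.
\end{theorem}

\begin{proof}
Let $u$ be any homoclinic point, and define $\Gamma$ as in Section~\ref{sec:Confining}.
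Lemma~\ref{lem:Descent}, applied to the inclusion $\Gamma \to G$, shows that the trivial subgroup is confining.
Thus the supports of all the points $f^n(u)$ lie in one finite set, and $u$ is mortal by \eqref{eq:Trap}.

So all homoclinic points belong to $M_{\{1_G\}}$.
Lemma~\ref{lem:Stability} with $K = F = \{1_G\}$ gives a finite set $B$ such that every homoclinic point $y$ of the open set
\[
  V = \{ y \in X \mid d(y_g, 0) < 1 \text{ for all } g \in B \}
\]
satisfies $d(f^n(y), 0) \leq 1$ for all $n$.
By density and continuity, every $y \in V$ does.
Since $0 \in V$, the open sets $f^{-n}(V)$ cover $X$, and by compactness those with $n \leq N$ suffice for some $N$.
Then $d(f^N(x), 0) \leq 1$ for all $x \in X$.
Applying this to $x_g$ for each $g \in G$ shows that $f^N(x)$ has empty support, so $f^N(x) = 0$.
\end{proof}

We end by checking that Theorem~\ref{thm:Main} applies to more groups than the theorem of Salo and T\"orm\"a.
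The example uses standard facts about nilpotent groups, and plays no part in the proof above.

\begin{example}
\label{ex:Larger}
For $k \geq 1$, let $N_k$ be the free nilpotent group of class $k$ on two generators $a_k$ and $b_k$, and consider the wreath product $N_k \wr (\Z / 2k\Z)$.
Let $\tau_k$ be the generator of $\Z / 2k\Z$, and let $\alpha_k$ be the element of the base group with $a_k$ in position $0$, $b_k$ in position $k$ and the identity elsewhere.
Let $G$ be the subgroup of the direct product of these wreath products generated by $\alpha = (\alpha_k)_k$ and $\tau = (\tau_k)_k$.
Each factor is finitely generated and virtually nilpotent, so $G$ is residually finite.

The conjugates $\tau^i \alpha \tau^{-i}$ generate a normal subgroup $A$ with $G/A$ cyclic.
Those with $|i| \leq j$ commute in all factors with $k > 2j$, so they generate a nilpotent group.
Hence $A$ is a directed union of polycyclic groups, and $G \in \EG$.

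Suppose that $G$ had a subnormal series of length $n$ with locally virtually abelian factors.
Since $A$ maps onto every $N_k$, each $N_k$ would have such a series.
Its factors would be virtually abelian, and would become abelian on passing to rational Malcev completions.
Then every $N_k$ would have derived length at most $n$, which is false for large $k$.
\end{example}

\end{document}
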